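\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tend}{\texttt{\$}}
\newcommand{\lcp}{\mathit{lcp}}

\title{Partial Data Compression and Text Indexing from a Stream:\\
Tight Bounds for Suffix Multi-Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a text $T[1,N]$ can only be scanned from left to right, and
that we want $K$ prescribed symbols of its Burrows-Wheeler transform, or
$K$ prescribed entries of its suffix array. Both tasks come down to
\emph{suffix multi-selection}: find the suffixes of given lexicographic
ranks $r_1<\cdots<r_K$.

We determine the memory needed with polylogarithmically many passes, for
every set of ranks. Up to polylogarithmic factors it is
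\[
\Psi=\min_{1\le d\le N}\bigg(\frac{N}{d^2}+\sum_{j=0}^{K}\min(\Delta_j,d)\bigg),
\]
where the $\Delta_j$ are the gaps between the ranks. We give a randomized
algorithm with $O(\log^4N)$ passes and $O(\Psi\log^3N)$ words, and we prove
unconditionally that $p$ passes with $s$ bits require $ps=\Omega(\Psi)$.
The bound is $N^{1/3}+K$ for consecutive ranks and $N^{1/3}K^{2/3}$ for
equally spaced ones.

With random access, suffixes can be sorted, selected and multi-selected as
fast as atomic elements. In a stream this correspondence fails by an
exponential margin. The minimum of $N$ atomic elements takes one pass and
one word, whereas finding the smallest nontrivial suffix, finding the
smallest rotation, and recognizing a Lyndon word all require
$ps=\Omega(N^{1/3})$. The exponent $1/3$ is the right one for each of them.
\end{abstract}

\section{Introduction}

Let $T=T[1,N]$ be a text and let $T_i=T[i,N]$ be its suffixes, ordered
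lexicographically. Symbols are integers of $O(\log N)$ bits, and $T[N]=\tend$
is a unique smallest symbol. Franceschini, Grossi and
Muthukrishnan~\cite{FGM} asked what it costs to compute only a part of a
suffix-based structure. We study their two problems when the text does not
fit in memory and must be read in sequential passes.

\paragraph{Partial Data Compression.}
The Burrows-Wheeler transform (\textsc{bwt})~\cite{BW} lists, for each
suffix in sorted order, the symbol that cyclically precedes it. The partial
problem asks for its symbols at $K$ given ranks.

\paragraph{Partial Text Indexing.}
The suffix array~\cite{MM} lists the starting positions of the sorted
suffixes. The partial problem asks for its entries at $K$ given ranks, and
for the lengths of the longest common prefixes ($\lcp$) of neighboring
selected suffixes.

\paragraph{Basic questions.}
In~\cite{FGM} both problems are solved within the optimal comparison bound
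for multi-selection on atomic elements~\cite{DM}. That algorithm uses random
access and $\Theta(N)$ words, which is room for the whole index. How much
memory does a small part of the index really need? And are suffixes still no
harder than atomic elements? For the latter, randomized quickselect finds
any $K$ ranks with $O(\log N)$ passes and $O(K)$ words.

There is reason to expect a similar bound for suffixes. With polylogarithmic
memory and passes one can compare two suffixes, and one can find all
occurrences of a pattern of any length~\cite{PP}. The truth turns out to be
polynomial.

\paragraph{Our results.}
Rank $1$ always belongs to $T_N$, so we consider ranks
$2\le r_1<\cdots<r_K\le N$. We write $p$ for the number of passes and $s$ for
the memory in bits. Our algorithms succeed with probability $1-1/N$, and our
lower bounds hold for success probability $2/3$.

\begin{theorem}\label{thm:consecutive}
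For any $K$ consecutive ranks, partial compression and partial indexing can
be solved with $O(\log^4N)$ passes and $O((N^{1/3}+K)\log^3N)$ words. Both
require $ps=\Omega(N^{1/3}+K)$.
\end{theorem}

This is a case of a bound that holds for each set of ranks separately. Put
$r_0=0$, $r_{K+1}=N+1$, $\Delta_j=r_{j+1}-r_j$, and
\begin{equation}\label{eq:psi}
\Phi(d)=\sum_{j=0}^K\min(\Delta_j,d),\qquad
\Psi=\min_{d\in\{1,\dots,N\}}\Big(\frac N{d^2}+\Phi(d)\Big).
\end{equation}

\begin{theorem}\label{thm:main}
For every set of ranks, suffix multi-selection, partial compression and
partial indexing can be solved with $O(\log^4N)$ passes and
$O(\Psi\log^3N)$ words. Each of them requires $ps=\Omega(\Psi)$, already
over an alphabet of size $O(K)$.
\end{theorem}

No rank is easy, not even the extreme ones. Recall that a \emph{Lyndon word}
is a string smaller than all its nonempty proper suffixes.

\begin{theorem}\label{thm:single}
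Each of the following tasks can be done with $O(\log^4N)$ passes and
$O(N^{1/3}\log^3N)$ words, and requires $ps=\Omega(N^{1/3})$ over an alphabet
of constant size: finding the suffix or the \textsc{bwt} symbol of any one
rank $r\ge2$; recognizing Lyndon words; locating the smallest rotation.
\end{theorem}

\paragraph{Related work.}
Bounds for atomic elements have been matched for suffixes in
sorting~\cite{Farach}, selection~\cite{FM} and multi-selection~\cite{FGM}.
With random access, the smallest suffix and the smallest rotation take
linear time and $O(1)$ extra words~\cite{Duval}. Multi-pass selection on
atomic elements goes back to Munro and Paterson~\cite{MP}. Computing the
\emph{entire} \textsc{bwt} by scanning is studied in~\cite{Gagie,FeGM}. We
know of no earlier study of the memory needed by the partial problems in a
stream.

Our algorithm shares with~\cite{Kar,KKP} the idea of counting the suffixes
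below a pivot suffix; those papers use random access. It also uses
fingerprints~\cite{KR}, streaming pattern matching~\cite{PP,EJS}, and a form
of the window-minimum sampling behind winnowing~\cite{SWA} and synchronizing
sets~\cite{KK}. Our lower bounds use round elimination for the greater-than
problem~\cite{MNSW,SV}, and Yu's XOR lemma~\cite{Yu}. They are in the spirit
of information-theoretic bounds for multi-pass
streams~\cite{BJKS,AN,BGLWWZ}. A plain reduction from two-party greater-than
cannot give them, since that problem is easy with logarithmically many
rounds.

\paragraph{Paper organization.}
Section~\ref{sec:problems} fixes the model and relates the problems.
Section~\ref{sec:ideas} presents the tools and the main ideas. The top level
of the algorithm is in Section~\ref{sec:algorithm} and its details are in
Section~\ref{sec:details}. Section~\ref{sec:analysis} analyzes it and derives
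the lower bounds. The remaining proofs are in Section~\ref{sec:proofs}.

\section{Partial Compression, Partial Indexing, and Multi-Selection in a Stream}
\label{sec:problems}

The length $N$ and the ranks are known in advance. The algorithm reads $T$
from left to right $p$ times, keeps $s\ge1$ bits between symbols, and sends
its answers to a write-only output. A word has $O(\log N)$ bits. Our
algorithms run in polynomial time. The lower bounds allow unlimited time,
free random bits, and transitions that depend on the pass and the position.

Once the selected suffixes are known, one pass gives their \textsc{bwt}
symbols, and Lemma~\ref{lem:tools} below gives their $\lcp$ values.
Conversely, in all our hard instances the position of a relevant suffix
determines the symbol before it. So it is enough to prove the upper bounds
for multi-selection and the lower bounds for \textsc{bwt} symbols.

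Note that $\Phi(d)\ge\max(d,K)$. For consecutive ranks also
$\Phi(d)\le2d+K$, so $\Psi=\Theta(N^{1/3}+K)$ and
Theorem~\ref{thm:consecutive} follows from Theorem~\ref{thm:main}. For
equally spaced ranks $\Phi(d)=\Theta(\min(Kd,N))$, so
$\Psi=\Theta(N^{1/3}K^{2/3})$.

The upper bounds in Theorem~\ref{thm:single} are the case $K=1$. A string
$w$ is a Lyndon word exactly when the suffix of rank $2$ in $w\tend$ is the
whole text. If $\infty$ is a new largest symbol, the suffix of rank $2$ in
$ww\infty\tend$ starts a smallest rotation of $w$, and a pass over this text
is two passes over $w$.

\section{Concepts, Definitions, and Main Ideas}\label{sec:ideas}

\subsection{Basic operations}

The algorithm pretends that $T$ is followed by $5N$ further copies of
$\tend$. This does not change the order of $T_1,\dots,T_N$. Each random step
below fails with probability $N^{-c}$, for a constant $c$ of our choice, and
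we assume that none fails. We use a standard consequence of the periodicity
lemma~\cite{FW}: if a string has shortest period $\pi$, then so has each of
its substrings of length at least $2\pi$.

\begin{lemma}\label{lem:tools}
Let substrings of $T$ be given by their endpoints.
\begin{enumerate}
\item[(a)] With $O(m)$ words, $m$ pairs of substrings can be compared, and
their $\lcp$ values found, in $O(\log N)$ passes. In $O(\log^2N)$ passes,
$m$ substrings, or their reversals, can be sorted and arranged in a
compacted trie.
\item[(b)] After a preprocessing pass, a \emph{matcher} for a substring uses
$O(\log N)$ words and announces each occurrence when its last symbol is
read.
\item[(c)] Let $W$ be a substring whose length $h$ is a multiple of $8$. With
$O(\log N)$ words and passes we can test whether its shortest period is at
most $h/8$. If so, we can find the period and how far it continues to the
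right in $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) One pass computes the Karp-Rabin fingerprints~\cite{KR} of $m$
substrings. Binary search gives the $\lcp$ values, and parallel randomized
quicksort needs $O(\log N)$ rounds of comparisons. Part (b) is the algorithm
of Porat and Porat~\cite{PP}, in the version of~\cite{EJS}, which also reads
the pattern as a stream. (c) A shortest period of at most $h/8$ equals the
least positive shift at which $W[1,h/2]$ occurs again in $W$. Find this
shift by (b), then check and extend it with one $\lcp$ query.
\end{proof}

\subsection{Comparing many blocks with one string}

The core task is the following. A substring $Q$ of length $q$ is fixed. The
text contains $R$ disjoint \emph{blocks} of length $q$. In every pass, an
outside procedure announces each block at its first symbol and supplies a
\emph{tag} of $O(1)$ words.

\begin{lemma}\label{lem:blocks}
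With $O(\log N)$ passes and $O((1+(Rq)^{1/3})\log N)$ words we can report,
once for each block, its tag and whether it is smaller than, equal to, or
larger than $Q$.
\end{lemma}

\paragraph{Rationale.}
Storing $Q$ takes $q$ words, and running a binary search for every block
takes $R$ words. The better of the two gives only $\sqrt{Rq}$. With $b$
fingerprints of prefixes of $Q$, however, we can locate the first mismatch
of a block within a piece of length $q/b$, and save only that piece. There
is no room to keep all the pieces until $Q$ comes by again. But a later
block that agrees with $Q$ for longer shows the required part of $Q$. We
exploit this to keep in memory, at any time, only about a $1/b$ fraction of
the total length $Rq/b$. Balancing $Rq/b^2$ against $b$ gives the cube root.

The lower bound says that nothing essentially better is possible. If
$R\gg ps$, the algorithm arrives at a typical block knowing almost nothing
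about it, \emph{in every pass}. The block then takes part in only two
messages, one entering it and one leaving it. Comparing strings of length
$q$ with two messages takes $\Omega(\sqrt q)$ bits, and $\min(R,\sqrt q)$
can be as large as $N^{1/3}$.

\subsection{Ranking pivots}

For a \emph{pivot} $T_v$ and a position $x$, let $C(v,x)$ be the number of
$i\le x$ with $T_i<T_v$.

\begin{lemma}\label{lem:rank}
Any $M$ values $C(v,x)$ that involve $m$ distinct pivots can be computed with
$O(\log^2N)$ passes and $O(M+m^{2/3}N^{1/3}\log^3N)$ words.
\end{lemma}

Treating the pivots separately would cost $mN^{1/3}$. In
Section~\ref{sec:details} we make them share their blocks, so that the total
length of all blocks is nearly linear in $N$, whatever the value of $m$.

\section{Algorithm for Multi-Selection of Suffixes}\label{sec:algorithm}

Given two suffixes $T_u<T_v$, the values $C(u,x)$ and $C(v,x)$ tell us how
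many of the suffixes between them start at or before $x$. Binary search on
$x$ therefore finds the $j$th such suffix in text order with $O(\log N)$
calls to Lemma~\ref{lem:rank}. We call this a \emph{fetch}. Parallel fetches
share their calls.

\paragraph{Initialization stage.}
Let $d$ attain the minimum in~\eqref{eq:psi}. Cut the list of ranks into
\emph{clusters} at the gaps larger than $d$, and let $m$ be the number of
clusters. Since $\Phi(d)\ge(m-1)d$ and $\Phi(d)\ge d$, we have $md\le2\Psi$.

\paragraph{Selection stage.}
Find the suffixes of the first and the last rank of each cluster by parallel
runs of quickselect. Each run keeps two bounds, initially $T_N$ and an
imaginary largest suffix. In each round it fetches a uniformly random suffix
between the bounds and computes its rank. It then stops or replaces one
bound. All runs end within $O(\log N)$ rounds with high probability.

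\paragraph{Finalization stage.}
For each cluster, fetch all suffixes between its first and its last one.
These are at most $\Phi(d)$ fetches, with only $2m$ pivots. Sort the results
by Lemma~\ref{lem:tools} and output those of the wanted ranks.

\medskip
There are $O(\log^2N)$ calls to Lemma~\ref{lem:rank}, each with $O(m)$
pivots and $O(\Psi)$ values. Moreover,
\[
m^{2/3}N^{1/3}=(md)^{2/3}(N/d^2)^{1/3}\le2\Psi .
\]
Thus Lemma~\ref{lem:rank} implies the upper bound of Theorem~\ref{thm:main}.

\section{Details of the Algorithm}\label{sec:details}

To prove Lemma~\ref{lem:rank}, we report for each pivot $P=T_v$ every
position $i$ with $T_i<P$ exactly once. The reports are not stored. They
only update the $M$ counters. We may assume $v<N$. Suffixes with
$\lcp(T_i,P)<16$ are handled by storing the first $16$ symbols of each
pivot.

\subsection{Subproblems}\label{sec:sub}

A \emph{subproblem} $\sigma=(P,a,q,t)$ is responsible for the suffixes
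$T_i<P$ with $a\le\lcp(T_i,P)<a+tq$. Its \emph{key} is $P[1,a]$ and its
\emph{reference} is $P[a+1,a+q]$. Each of our subproblems has a
\emph{scale} $\tau\le N$, a power of two, and satisfies two conditions.
\begin{enumerate}
\item[(i)] We have $q\le2\tau$. The key has a designated suffix, the
\emph{window}, of length between $2\tau$ and $4\tau$. The window contains a
designated substring, the \emph{anchor}, of length $\tau$ and shortest
period greater than $\tau/8$.
\item[(ii)] If $t>1$, then $P[1,a+tq]$ has shortest period $q$, and
$2q\le\tau$.
\end{enumerate}

\begin{lemma}\label{lem:sub}
For each pivot, all $\lcp$ values from $16$ on can be partitioned among
$O(\log N)$ such subproblems. They can be computed with $O(\log N)$ passes
and $O(\log^2N)$ words.
\end{lemma}
\begin{proof}
For each power of two $h$ with $8\le h\le N$ we cover the range $[2h,4h)$.
Let $\pi$ be the shortest period of $P[1,h]$. If $\pi>h/8$, take
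$(P,2h,2h,1)$ with scale $h$. Its window is the whole key and its anchor is
$P[1,h]$.

Otherwise let $P[1,e]$ be the longest prefix with period $\pi$. It ends
before the padded text does, because $P[1]\ne\tend$. Put
$e'=\min(\max(e+1,2h),4h)$.

If $e'<4h$, take $(P,e',4h-e',1)$ with scale $h$. Its window is the whole
key and its anchor is $P[e+2-h,e+1]$. A period $\pi'\le h/8$ of this anchor
would give
\[
P[e+1]=P[e+1-\pi']=P[e+1-\pi'-\pi]=P[e+1-\pi],
\]
contrary to the choice of $e$.

If $e'>2h$, put $t=\lfloor(e'-1-2h)/\pi\rfloor$, so that $2h+t\pi\le e$. Take
$(P,2h,\pi,t)$, unless $t=0$, and take $(P,2h+t\pi,e'-2h-t\pi,1)$. Their
scale is the power of two $\tau\in[2\pi,4\pi)$. The window and the anchor are
the last $2\tau$ and the last $\tau$ symbols of the key. The anchor has
shortest period $\pi>\tau/4$. All parameters are provided by
Lemma~\ref{lem:tools}(c).
\end{proof}

Suppose that the key of $\sigma$ occurs at position $i$. The \emph{chain} of
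this occurrence is the maximal sequence $i,i-q,i-2q,\dots$ of occurrences of
the key. We use the following rule.
\begin{quote}
\emph{Reporting rule.} If the $q$ symbols after the occurrence form a string
smaller than the reference, report the first $t$ members of the chain, or
all of them if there are fewer.
\end{quote}
For $t=1$ this clearly reports the right suffixes. For $t>1$ and $0\le u<t$,
condition (ii) shows that $P[1,a+uq]$ occurs at $i'$ exactly when the key
occurs at $i',i'+q,\dots,i'+uq$. In $P$ this prefix is followed by the
reference. Hence a suffix $T_{i'}<P$ whose $\lcp$ lies in
$[a+uq,a+(u+1)q)$ is reported exactly once, by the occurrence $i=i'+uq$, and
nothing else is reported.

\subsection{Sharing anchors}

Fix a scale $\tau$. Order the distinct anchors of this scale, over all
pivots, uniformly at random. For each subproblem $\sigma$, use matchers to
find which of these anchors occurring in its window comes first in the
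order. Cut the concatenation of key and reference at the leftmost occurrence
of that anchor in the window. This writes it as $W_\sigma Z_\sigma$, where
$Z_\sigma$ begins with the anchor and $|Z_\sigma|\le6\tau$.

We say that $\sigma$ is \emph{active} at text position $z$ if its key occurs
at $z-|W_\sigma|$. Position $z$ is \emph{live} if some subproblem of this
scale is active at $z$.

\begin{lemma}\label{lem:live}
With high probability, every interval $I$ of $\tau$ text positions contains
$O(\log N)$ live positions.
\end{lemma}
\begin{proof}
Let $z\in I$ be live. In the corresponding occurrence of a window, the
substrings of length $\tau$ start at $\tau+1$ or more consecutive positions,
one of which is $z$. These positions include all of $I$ to the left of $z$,
or all of $I$ to the right of $z$. Among the anchors starting at them, the
one at $z$ is first in the random order.

List the distinct anchors starting in $I$ as they are met from the left, and
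again as they are met from the right. The anchor at $z$ is a running minimum
of one of the two lists. In a random order, the $j$th item is a running
minimum with probability $1/j$, independently for different $j$. By the
Chernoff bound each list has $O(\log N)$ of them. Finally, an anchor starts
at most $8$ times in $I$, since its period exceeds $\tau/8$.
\end{proof}

\subsection{Tries and blocks}

For each scale, build the compacted trie of the strings $Z_\sigma$. Make the
following points explicit nodes: the end of each $Z_\sigma$; the point of
$Z_\sigma$ where the key ends, called the \emph{key node} of $\sigma$; and
all points whose depth is a multiple of $\lceil\tau/8\rceil$. There are
$O(1)$ nodes per subproblem. Each edge stores the first symbol and the
fingerprint of its label. Build also the trie of the reversed strings
$W_\sigma$, which tells us when one of them is a suffix of another.

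In every later pass, run a matcher for each key. When a matcher first shows
that $z$ is live, start a \emph{walk} for $z$ at the corresponding key node.
At a node, the walk reads the next text symbol. If no edge starts with that
symbol, the walk ends. Otherwise the stretch of text that begins with this
symbol, and is as long as the edge, is declared a \emph{block of that edge}.
If its fingerprint equals that of the label, the walk continues from the
lower node. If not, the walk ends.

Two blocks of the same edge are disjoint. Indeed, their live positions start
the same anchor, so they are more than $\tau/8$ apart, and an edge has
length at most $\lceil\tau/8\rceil$. We apply Lemma~\ref{lem:blocks} to all
edges in parallel, with the label as $Q$.

The tag of a block is $(z,\sigma^*,\rho)$. It is computed from the
subproblems announced so far as active at $z$. Among them, $\sigma^*$ is one
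with the longest $W_\sigma$, and $\rho$ is the smallest position in the
chains of those with $t>1$, if there are any. For $t>1$ the occurrences of a
key are at least $q$ apart, so its matcher can keep track of the current
chain with $O(1)$ more words.

\section{Correctness and Analysis}\label{sec:analysis}

\subsection{The upper bound}

The outcome for a block may be reported long after the block has passed. By
then only its tag is available, although many subproblems may have been
active there. The next lemma shows that the tag is enough.

\begin{lemma}\label{lem:tag}
Let $u$ be the last node reached by the walk for $z$, and let
$(z,\sigma^*,\rho)$ be the tag at that moment. A subproblem $\sigma$ of this
scale is active at $z$ if and only if its key node lies on the path from the
root to $u$ and $W_\sigma$ is a suffix of $W_{\sigma^*}$. If it is active
and $t>1$, the chain of $i=z-|W_\sigma|$ has $1+\lfloor(i-\rho)/q\rfloor$
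members.
\end{lemma}
\begin{proof}
The key node of an active subproblem is an explicit node on the path spelled
by $T_z$. So it is $u$ or an ancestor of $u$, and the subproblem has already
been announced. Both $W_\sigma$ and $W_{\sigma^*}$ are suffixes of
$T[1,z-1]$, and the latter is at least as long. This proves one direction,
and the other is immediate.

By (ii), for every active subproblem with $t>1$, the value $q$ is the
shortest period of the anchor at $z$. So they all have the same $q$. Their
chains lie in the maximal stretch of $T$ with period $q$ that contains this
occurrence of the anchor. Let the stretch start at $\rho_0$. The smallest
member of the chain of $i$ is the least integer that is at least $\rho_0$
and congruent to $i$ modulo $q$. Since $\rho$ lies between $\rho_0$ and this
integer, the formula follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
A walk ends either at a node, where we see the next symbol, or inside an
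edge, where Lemma~\ref{lem:blocks} reports whether the block is smaller or
larger than the label. In both cases the trie determines, for every
$\sigma$, whether $T[z,z+|Z_\sigma|-1]<Z_\sigma$. For an active $\sigma$
this is the test in the reporting rule. By Lemma~\ref{lem:tag} we can apply
the rule to all subproblems active at $z$. Every occurrence of every key is
treated exactly once in this way.

By Lemma~\ref{lem:sub} there are $E=O(m\log N)$ edges. The blocks of one walk
have total length at most $6\tau$. By Lemma~\ref{lem:live}, the blocks of all
scales have total length $O(N\log^2N)$, and $O(\log N)$ walks per scale are
in progress at any time. Let edge $j$ have $R_j$ blocks of length $q_j$. By
H\"older's inequality,
\[
\sum_j(R_jq_j)^{1/3}\le E^{2/3}\Big(\sum_jR_jq_j\Big)^{1/3}
=O\big(m^{2/3}N^{1/3}\log^{4/3}N\big).
\]
Lemma~\ref{lem:blocks} multiplies this by $O(\log N)$. All other structures
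take $O(M+m\log^2N)$ words, and $m\le N$. The number of passes is dominated
by the construction of the tries.
\end{proof}

\subsection{The lower bounds}

Let $n$ be a parameter. Our hard streams consist of a \emph{head}, then $n$
\emph{parts}, then a fixed tail. All of these have fixed lengths. The
following two lemmas hold however the head and the parts are encoded.

\begin{lemma}\label{lem:needle}
Let the head encode $P\in\{0,1,2\}^{n^2}$, and let part $i$ encode
$X_i\in\{0,1,2,3\}^{n^2}$, with $X_i\ne P$. Deciding whether $X_i>P$ for all
$i$ requires $ps=\Omega(n)$.
\end{lemma}

\begin{lemma}\label{lem:xor}
There are constants $n_0,k_0\ge2$ such that the following holds for
$n\ge n_0$ and $k\ge k_0$. Let the head encode
$P^1,\dots,P^k\in\{0,1,2\}^{n^2}$, and let part $i$ encode
$X_i^1,\dots,X_i^k\in\{0,1,2\}^{n^2}$, with $X_i^j\ne P^j$. Computing the
parity of the number of pairs $(i,j)$ with $X_i^j<P^j$ requires
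$ps=\Omega(kn)$.
\end{lemma}

Each reduction below uses only one parity of the output symbols. One extra
bit of memory accumulates it, so we may assume that the answer is a function
of the final state. We may also assume that $N$ is large.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:single}]
Take the largest $n$ with $(n+1)(n^2+2)\le N/4$, and consider the text of
length $N$
\[
1\#P\;\;0\#X_1\;\cdots\;0\#X_n\;\;\mathtt x\cdots\mathtt x\;\;
\mathtt y\cdots\mathtt y\;\tend .
\]
If $r\le N/2$, use $r-2$ copies of $\mathtt x$ and the order
$\tend<\mathtt x<\#<0<1<2<3<\mathtt y$. The suffix of rank $r$ is then the
smallest one that starts with $\#$. It is preceded by $1$ exactly when all
$X_i>P$. If $r>N/2$, use $N-r$ copies of $\mathtt x$ and reverse the order
of all symbols other than $\tend$. The suffix of rank $r$ is now the largest
one that starts with $\#$, and its preceding symbol answers the same
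question.

Likewise, under the first order, $\#P\#X_1\cdots\#X_n\mathtt y\cdots\mathtt y$
is a Lyndon word exactly when all $X_i>P$, and the same condition decides
whether it is its own smallest rotation. In each case
Lemma~\ref{lem:needle} applies.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $d$ be the least positive integer with $\Phi(d)\ge N/d^2$. If $d\ge2$,
evaluating~\eqref{eq:psi} at $d-1$ gives $\Psi\le2N/(d-1)^2\le8N/d^2$. The
bound $\Psi\le8N/d^2$ is trivial for $d=1$. Put $n=n_0d$ and
$k=\lfloor N/(32n^3)\rfloor$. If $k<k_0$, then $N/d^2=O(N^{1/3})$ and
Theorem~\ref{thm:single} suffices. So let $k\ge k_0$. Then $kn=\Omega(\Psi)$.

\emph{Choice of ranks.} Scan the wanted ranks upwards, and keep each one that
exceeds the last kept rank by at least $d$, starting with $r_1$. Suppose
that $\kappa$ are kept. The gaps that end at a discarded rank sum to less
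than $\kappa d$, and there are $\kappa+1$ other gaps. Thus
$\Phi(d)\le3\kappa d$ and $\kappa\ge N/(3d^3)$.

At least half of the kept ranks lie in the same half of $[1,N]$. Take every
$3n_0$th of those, and drop the first and the last. At least
$N/(18n_0d^3)-2\ge k$ ranks remain. Choose $k$ of them,
$\hat r_1<\cdots<\hat r_k$. The intervals $[\hat r_j-n,\hat r_j+n]$ are
disjoint, avoid rank $1$, and lie in one half of $[1,N]$.

\emph{The text.} For $1\le j\le k$ and $0\le u\le n$, the head contains the
string
\[
(u\bmod2)\;\#_j\;P^j\;0^{n-u}1^u .
\]
Part $i$ is $0\#_1X_i^1\cdots0\#_kX_i^k$. So far the length is at most
$8kn^3\le N/4$, and each marker $\#_j$ occurs $2n+1$ times. Reserve the ranks
$[\hat r_j-n,\hat r_j+n]$ for the suffixes starting with $\#_j$. For those
starting with a digit, whose number is fixed, reserve the largest ranks if
the intervals are in the lower half, and the smallest ranks after $1$
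otherwise. The remaining ranks other than $1$ form at most $k+1$ intervals.
Give each its own filler symbol, repeated in the tail as many times as the
interval is long. End the text with $\tend$ and order the alphabet according
to the reserved ranks.

Let $c_j$ be the number of $i$ with $X_i^j<P^j$. Among the suffixes starting
with $\#_j$, these $c_j$ come first. They are followed by the $n+1$ copies of
$P^j$, in increasing order of $u$. So the suffix of rank $\hat r_j$ is the
copy with $u=n-c_j$, and its \textsc{bwt} symbol is $(n-c_j)\bmod2$. The
parity of the $k$ symbols gives that of $\sum_jc_j$, and
Lemma~\ref{lem:xor} applies.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:blocks}}

Count the blocks in one pass, assume $R\ge1$, and put
$b=\lceil(Rq)^{1/3}\rceil$. If $q\le b$, store $Q$ and compare directly.
Otherwise split the sequence of blocks into at most $b$ \emph{groups} of at
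most $g=\lceil R/b\rceil$ consecutive blocks.

For each group $\gamma$, find the largest $\lcp$ value $\lambda_\gamma$
between $Q$ and a block of the group. This is a binary search with
fingerprints, which takes $O(\log N)$ passes and $O(1)$ words per group. The
first block attaining $\lambda_\gamma$ is the \emph{leader}. Put
$y_\gamma=\min(\lambda_\gamma+1,q)$ and store $Q[y_\gamma]$. Every block of
the group equals $Q$ or first differs from it at a position at most
$y_\gamma$. While the leader goes by, we can read off $Q[1,y_\gamma]$, and
we learn the outcome for the leader itself.

If $g=1$ we are done. Otherwise $R>b$, so
\begin{equation}\label{eq:gb}
1<q/b<b\qquad\text{and}\qquad gq/b\le2Rq/b^2\le2b .
\end{equation}

\paragraph{The main pass.}
We keep a set of \emph{checkpoints} $y$, each with the fingerprint of
$Q[1,y]$. While reading a block, we buffer its symbols since the previous
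checkpoint, or since its start. At the first checkpoint $y$ where the
fingerprints differ, we save a \emph{record} consisting of the tag, $y$ and
the buffer. The first mismatch lies in the buffer. Group $\gamma$ is
processed in three steps.

\emph{First:} Before the leader, the checkpoints are $y_\gamma$ and the
smaller multiples of $\lceil q/b\rceil$. These $O(b)$ fingerprints, counted
over all groups, are computed in advance. Each block produces a record of
$O(q/b)$ words.

\emph{Second:} While reading the leader, we compare with $Q$ every saved
record with $y\le y_\gamma$, from any group. We report the outcomes and
delete those records. We also store the last $b$ symbols of $Q[1,y_\gamma]$
and compute new checkpoints, namely the positive numbers among
\[
y_\gamma-D_0,\ y_\gamma-D_1,\ \dots,\qquad
D_0=b,\quad D_{i+1}=D_i+\lceil D_i/b\rceil .
\]
There are $O(b\log N)$ of them. They are discarded when the group ends.

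\emph{Third:} After the leader we use the new checkpoints. A block that
passes all of them is compared directly with the stored symbols. A block
that first fails at $y_\gamma-D_i$ produces a record of $O(D_i/b)$ words,
because $D_i\ge b$.

Records left at the end are resolved in one more pass, by reading $Q$
itself.

\paragraph{Space.}
Consider any moment, and let $\eta$ be the last group whose leader has been
read, or $0$ if there is none. The records of groups $\eta$ and $\eta+1$
take $O(gq/b)$ words. For $0\le\gamma<\eta$ put
$\mu_\gamma=\max(y_{\gamma+1},\dots,y_\eta)$. A surviving record of a group
$\gamma<\eta$ was created in the third step and has
$y_\gamma-D_i>\mu_\gamma$. So it takes $O((y_\gamma-\mu_\gamma)/b)$ words.
Now
\[
\sum_{\gamma=1}^{\eta-1}\max(y_\gamma-\mu_\gamma,0)
=\sum_{\gamma=1}^{\eta-1}(\mu_{\gamma-1}-\mu_\gamma)\le q .
\]
Each group has at most $g$ records, so these records also take $O(gq/b)$
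words in all. By~\eqref{eq:gb}, the records and the buffer fit in $O(b)$
words. \qed

\subsection{Two messages do not locate a mismatch}

We write $\|\cdot\|$ for total variation distance and measure information in
bits. By Pinsker's inequality, the joint law of two random variables is
within distance $\sqrt I$ of the product of their laws, where $I$ is their
mutual information. The next lemma is the usual round elimination argument,
in the form that we need.

Let $f(v,X)$ be a function with at most $2^S$ values, where
$X\in\{0,1,2\}^{n^2}$. For a prefix $y$ and a digit $c$, let $\nu_c(v,y)$ be
the law of $f(v,X)$ when $X$ is uniform among the strings that begin with
$yc$.

\begin{lemma}\label{lem:two}
Let $P$ be uniform in $\{0,1,2\}^{n^2}$. Let $V$ take at most $2^S$ values
and depend on $P$ in any way. Let $J$ be uniform in $[1,n^2]$ and independent
of $(P,V)$. With $y=P[1,J-1]$,
\[
\E\,\|\nu_0(V,y)-\nu_2(V,y)\|\le4\sqrt{S/n}.
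\]
\end{lemma}
\begin{proof}
Cut $P$ into $n$ cells $P_1,\dots,P_n$ of length $n$. The cells are
independent, so the chain rule gives
$\sum_\beta I(P_\beta;V,P_{<\beta})=I(P;V)\le S$. Given that $J$ falls in
cell $\beta$, the quantity to be bounded lies in $[0,1]$ and depends only on
$V$, $P_{<\beta}$, $P_\beta$ and $J$. Replace $P_\beta$ by an independent
uniform string. On average over $\beta$, this changes the expectation by at
most $\sqrt{S/n}$.

Now fix $\beta$, $V=v$ and $P_{<\beta}$, and let $X$ be a uniform extension
of $P_{<\beta}$. After the replacement, $y$ is distributed as $X[1,J-1]$.
Put $I_j=I(X[j];f(v,X)\mid X[1,j-1])$. The sum of $I_j$ over the $n$
positions of the cell is at most $S$. Let $\bar\nu=(\nu_0+\nu_1+\nu_2)/3$.
For $J=j$, Pinsker's inequality gives
$\E\,\frac13\sum_c\|\nu_c-\bar\nu\|\le\sqrt{I_j}$, and hence
$\E\|\nu_0-\nu_2\|\le3\sqrt{I_j}$. The average over $j$ is at most
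$3\sqrt{S/n}$.
\end{proof}

\paragraph{States.}
In the two remaining proofs we fix the random bits of the algorithm and put
$S=ps$. Let $P$ be the content of the head and $X_i$ that of part $i$. Let
$V_i\in\{0,1\}^S$ list the $p$ memory states reached after part $i$, one for
each pass, and let $V_0$ list those reached after the head. The tail is
fixed, so $V_n$ determines the answer and the initial state of every pass.
Hence there are functions $F$ and $f_i$ with
\begin{equation}\label{eq:states}
V_0=F(P,V_n),\qquad V_i=f_i(V_{i-1},X_i)\quad(1\le i\le n).
\end{equation}
By induction on the passes, the actual states are the \emph{only} solution
of~\eqref{eq:states}.

\subsection{Proof of Lemma~\ref{lem:needle}}

Draw $P$ uniformly. Independently, for each $i$ draw a uniform \emph{seed}
$\Omega_i=(J_i,U_i)\in[1,n^2]\times\{0,1,2\}^{n^2}$. For $c\in\{0,2\}$ let
\[
X_i^{(c)}=P[1,J_i-1]\;c\;U_i[J_i+1,n^2].
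\]
Let $A_i$ be the event $P[J_i]=1$, which has probability $1/3$. In the
\emph{base input}, $X_i=X_i^{(2)}$ if $A_i$ holds, and $X_i=33\cdots3$
otherwise. Its answer is yes. On $A_i$, replacing $X_i$ by $X_i^{(0)}$ turns
the answer into no.

Define $\delta_i$ to be $0$ outside $A_i$. On $A_i$, let it be the
acceptance indicator of the base input minus that of the modified input. A
correct algorithm has $\E\delta_i\ge\frac13\cdot\frac13$. So we can fix its
random bits in such a way that the average of $\E\delta_i$ over $i$ is at
least $1/9$. From now on $V_0,\dots,V_n$ are the states on the base input.

\emph{The states entering a part know little about it.} Put
$H_i=I(\Omega_i;P,V_{i-1})$. By~\eqref{eq:states}, $V_{i-1}$ is a function of
$P$, $V_n$ and $\Omega_{<i}$. Since $\Omega_i$ is independent of
$(P,\Omega_{<i})$,
\begin{equation}\label{eq:info}
\sum_iH_i\le\sum_iI(\Omega_i;V_n\mid P,\Omega_{<i})\le S .
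\end{equation}

\emph{Changing one part.} Fix $P$, $J_i$ and all the other seeds, and suppose
that $A_i$ holds. Put $y=P[1,J_i-1]$, and define $\nu_c$ from $f=f_i$. Let
$B(v')$ be the result of applying $f_{i+1},\dots,f_n,F,f_1,\dots,f_{i-1}$ to
$v'$. This map does not involve part $i$. By the uniqueness
in~\eqref{eq:states}, the states after part $i$ are $v'$ exactly when
$f_i(B(v'),X_i)=v'$. When part $i$ is $X_i^{(c)}$, this event has probability
$\nu_c(B(v'),y)(v')$ over the choice of $U_i$.

The output is a function of $v'$, and the same function for both values of
$c$. So the conditional expectation of $\delta_i$ is at most
\[
\sum_{v'}\max\big(\nu_2(B(v'),y)(v')-\nu_0(B(v'),y)(v'),\,0\big).
\]
Since $V_{i-1}=B(V_i)$, this sum is the conditional expectation of
$G(V_{i-1},P,\Omega_i)$, where
\[
G(v,P,\Omega_i)=\max\Big(1-\frac{\nu_0(v,y)(v')}{\nu_2(v,y)(v')},\,0\Big)
\quad\text{with }v'=f_i(v,X_i^{(2)}).
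\]
This formula defines $G\in[0,1]$ whether or not $A_i$ holds. Therefore
$\E\delta_i\le\E G(V_{i-1},P,\Omega_i)$.

Making $\Omega_i$ independent of $(P,V_{i-1})$ changes $\E G$ by at most
$\sqrt{H_i}$. After this change, the average of $G$ over $U_i$ is exactly
$\|\nu_0(V_{i-1},y)-\nu_2(V_{i-1},y)\|$, and Lemma~\ref{lem:two} applies.
Thus $\E\delta_i\le\sqrt{H_i}+4\sqrt{S/n}$. Averaging over $i$ and
using~\eqref{eq:info}, we obtain $1/9\le5\sqrt{S/n}$, that is,
$S\ge n/2025$. \qed

\subsection{Proof of Lemma~\ref{lem:xor}}

We use the case of three rounds of Yu's theorem. In a \emph{$C$-bit
protocol}, Alice, Bob and then Alice each send at most $C$ bits, and the
messages determine the output.

\begin{fact}[{\cite[Theorem 2]{Yu}}]\label{fact:yu}
There are constants $\alpha\in(0,1)$ and $C_0\ge1$ with the following
property. Let $C\ge C_0$, and suppose that no $C$-bit protocol computes a
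given Boolean function with probability greater than $(1+\alpha)/2$ under an
input distribution $\mathcal D$. Then, for $k\ge2$, no $(kC/768)$-bit
protocol computes the XOR of $k$ copies of the function with probability
greater than $(1+\alpha^{k/4096})/2$ under $\mathcal D^k$.
\end{fact}

Define $\mathcal D$ as follows. Draw $(P,J)$ uniformly subject to $P[J]=1$.
Draw $c\in\{0,2\}$ uniformly, and draw $X$ uniformly among the strings that
begin with $P[1,J-1]\,c$. Alice holds $P$ and Bob holds $X$. They must decide
whether $X<P$, that is, whether $c=0$.

Take a $C$-bit protocol, which we may assume deterministic. Let $V$ be its
first message and $f(V,X)$ its second. Each takes fewer than $2^{C+1}$
values. Even given $P$ and $J$, the second message lets us guess $c$ with
probability only $(1+\|\nu_0-\nu_2\|)/2$, and the third adds nothing.
Conditioning on $P[J]=1$ multiplies the bound of Lemma~\ref{lem:two} by at
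most $3$. So the success probability is at most $(1+12\sqrt{(C+1)/n})/2$.
For large $n_0$, the hypothesis of Fact~\ref{fact:yu} therefore holds with
$C=\lfloor\alpha^2n/300\rfloor$. If $S>kC/768$ we are done, so assume the
opposite, and put $\varepsilon=\alpha^{k/4096}$.

Draw the strings $P^j$ independently from Alice's marginal of $\mathcal D$.
Given them, draw all the $X_i^j$ independently, so that $(P^j,X_i^j)$ has law
$\mathcal D$. Write $P$ and $X_i$ for the $k$-tuples. Let $\chi_i=\pm1$ be
the parity of the number of $j$ with $X_i^j<P^j$. Fix the random bits of the
algorithm so that its $\pm1$ answer has correlation at least $1/3$ with
$\chi_1\cdots\chi_n$. Define
\[
\theta_i(P)=\max_v\sum_{v'}\Big|\E\big[\chi_i\,\mathbf 1\{f_i(v,X_i)=v'\}
\bigm|P\big]\Big| .
\]
Alice can send a maximizing $v$, Bob can reply with $f_i(v,X_i)$, and Alice
can announce the likelier value of $\chi_i$. This $S$-bit protocol succeeds
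with probability $(1+\E\theta_i)/2$, so $\E\theta_i\le\varepsilon$. By
Markov's inequality, with probability at least $9/10$ the mean of
$\theta_1,\dots,\theta_n$ is at most $10\varepsilon$. For large $k_0$ this is
at most $\sqrt\varepsilon$, and then $\prod_i\theta_i\le\varepsilon^{n/2}$.

Fix such a $P$ and guess a value $u$ of $V_n$. Put $Y_0=F(P,u)$ and
$Y_i=f_i(Y_{i-1},X_i)$. Let
\[
\omega_i(v)=\E\big[\chi_1\cdots\chi_i\,\mathbf 1\{Y_i=v\}\bigm|P\big].
\]
Given $P$, the tuple $X_i$ is independent of $Y_{i-1}$ and
$\chi_1,\dots,\chi_{i-1}$ jointly. Hence
$\sum_v|\omega_i(v)|\le\theta_i\sum_v|\omega_{i-1}(v)|$, and so
$|\omega_n(u)|\le\varepsilon^{n/2}$. By the uniqueness
in~\eqref{eq:states}, $Y_n=u$ holds exactly when $V_n=u$. The answer is a
function of $V_n$. Summing over the $2^S$ guesses, and allowing for the
exceptional $P$, we get
\[
\tfrac13\le\tfrac1{10}+2^S\varepsilon^{n/2}.
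\]
Thus $S\ge\frac{kn}{8192}\log_2\frac1\alpha-3$, which is $\Omega(kn)$ for
large $k_0$. \qed

\section{Conclusions}\label{sec:conclusions}

With polylogarithmically many passes, the memory needed for partial
compression and partial indexing is given by~\eqref{eq:psi}, up to
polylogarithmic factors and for every set of ranks. A single entry is far
cheaper than storing the index, yet exponentially more expensive than an
order statistic of atomic elements.

We have not determined the exact trade-off when the number of passes is a
power of $N$, and we have not optimized the logarithmic factors or the
running time. The lower bounds use the fact that all passes run in the same
direction. Whether backward passes help is left open.

\begin{thebibliography}{99}\small

\bibitem{AN} S.~Assadi and Vishvajeet N.
Graph streaming lower bounds for parameter estimation and property testing
via a streaming XOR lemma. \emph{STOC}, 2021.

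\bibitem{BJKS} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
An information statistics approach to data stream and communication
complexity. \emph{JCSS}, 68(4), 2004.

\bibitem{BGLWWZ} M.~Braverman, S.~Garg, Q.~Li, S.~Wang, D.~P. Woodruff, and
J.~Zhang. A new information complexity measure for multi-pass streaming with
applications. \emph{STOC}, 2024. arXiv:2403.20283.

\bibitem{BW} M.~Burrows and D.~J. Wheeler.
A block-sorting lossless data compression algorithm. Research Report 124,
Digital SRC, 1994.

\bibitem{DM} D.~Dobkin and J.~I. Munro.
Optimal time minimal space selection algorithms. \emph{J. ACM}, 28(3), 1981.

\bibitem{Duval} J.-P. Duval.
Factorizing words over an ordered alphabet. \emph{J. Algorithms}, 4(4), 1983.

\bibitem{EJS} F.~Erg\"un, H.~Jowhari, and M.~Sa\u{g}lam.
Periodicity in streams. \emph{RANDOM}, 2010.

\bibitem{Farach} M.~Farach.
Optimal suffix tree construction with large alphabets. \emph{FOCS}, 1997.

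\bibitem{FeGM} P.~Ferragina, T.~Gagie, and G.~Manzini.
Lightweight data indexing and compression in external memory.
\emph{Algorithmica}, 63(3), 2012. arXiv:0909.4341.

\bibitem{FW} N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions. \emph{Proc. AMS}, 16, 1965.

\bibitem{FGM} G.~Franceschini, R.~Grossi, and S.~Muthukrishnan.
Partial data compression and text indexing via optimal suffix
multi-selection. arXiv preprint, October 2011.

\bibitem{FM} G.~Franceschini and S.~Muthukrishnan.
Optimal suffix selection. \emph{STOC}, 2007.

\bibitem{Gagie} T.~Gagie.
Bounds for compression in streaming models. arXiv:0711.3338, 2007.

\bibitem{Kar} J.~K\"arkk\"ainen.
Fast BWT in small space by blockwise suffix sorting. \emph{TCS}, 387(3),
2007.

\bibitem{KKP} J.~K\"arkk\"ainen, D.~Kempa, and S.~J. Puglisi.
String range matching. \emph{CPM}, 2014.

\bibitem{KR} R.~M. Karp and M.~O. Rabin.
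Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.},
31(2), 1987.

\bibitem{KK} D.~Kempa and T.~Kociumaka.
String synchronizing sets: sublinear-time BWT construction and optimal LCE
data structure. \emph{STOC}, 2019.

\bibitem{MM} U.~Manber and G.~Myers.
Suffix arrays: a new method for on-line string searches.
\emph{SIAM J. Comput.}, 22(5), 1993.

\bibitem{MNSW} P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson.
On data structures and asymmetric communication complexity. \emph{JCSS},
57(1), 1998.

\bibitem{MP} J.~I. Munro and M.~S. Paterson.
Selection and sorting with limited storage. \emph{TCS}, 12(3), 1980.

\bibitem{PP} B.~Porat and E.~Porat.
Exact and approximate pattern matching in the streaming model. \emph{FOCS},
2009.

\bibitem{SWA} S.~Schleimer, D.~S. Wilkerson, and A.~Aiken.
Winnowing: local algorithms for document fingerprinting. \emph{SIGMOD}, 2003.

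\bibitem{SV} P.~Sen and S.~Venkatesh.
Lower bounds for predecessor searching in the cell probe model. \emph{JCSS},
74(3), 2008.

\bibitem{Yu} H.~Yu.
Strong XOR lemma for communication with bounded rounds. \emph{FOCS}, 2022.
arXiv:2208.11152.

\end{thebibliography}
\end{document}
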